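\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\out}[1]{\langle #1\rangle}

\title{A Short Proof of Efficiency in Binary Bidding Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bidding game, two players use money with no outside value to bid for the right to make each move. Meir, Kalai and Tennenholtz studied such games with at most two moves per state and a finely divided budget. They proved that the \emph{Bottom Equilibrium} has nearly tied bids, has an outcome that is constant on dyadic budget intervals and monotone in the budget, and attains exactly the Pareto-efficient outcomes.

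We give a short, self-contained proof of their theorem. Each round of bidding is summarized by a \emph{certificate}, which consists of at most three preference comparisons. The outcomes that have certificates are exactly the efficient ones, and a single lemma comparing two certificates yields the remaining properties of the outcome.

The same argument shows that $2^k-1$ coins suffice for efficiency, monotonicity and surjectivity in games of height $k$. For surjectivity this number is optimal.

\medskip
\noindent\textit{JEL classification:} C72; C78

\noindent\textit{Keywords:} Bidding games; Richman games; Pareto efficiency; Bargaining
\end{abstract}

\section{Introduction}

Can play money settle a real dispute? Suppose that two parties face a sequence of yes-or-no decisions, and that we split a pile of worthless coins between them. Before each decision they bid, and the higher bidder pays the other and decides. When the parties have opposite interests this is a \emph{Richman game}, the family that includes Bidding Chess and Bidding Tic-Tac-Toe. Such games are well understood: the budget needed to win from a state is the average of the budgets needed from the best and the worst successor \citep{LLPU96,LLPSU99}.

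When interests only partly conflict, the parties may also fight their way to an outcome that is bad for both. \citet{MKT18} showed that one natural equilibrium, the \emph{Bottom Equilibrium}, never does so. As coins are moved from one player to the other, its outcome sweeps through the entire Pareto frontier, in order. In particular, auctioning indivisible items one at a time for scrip allocates them efficiently between two agents, whatever their valuations for bundles.

Their proof treats each property separately, with its own case analysis of the bids. The longest part follows the bids within budget subintervals through five configurations. The purpose of this paper is to replace these arguments by one.

\paragraph{Paper structure and contribution}
Section~\ref{sec:model} recalls the model. In Section~\ref{sec:bottom} we observe that the Bottom Equilibrium can be built by backward induction, so the semilattice structure of the set of equilibria is not needed.

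Section~\ref{sec:main} states and proves the theorem. The proof has three steps: (a) the outcome of each round has a certificate; (b) an outcome has a certificate if and only if it is efficient; and (c) two different certified outcomes are separated, in the right order, by the midpoint of two cutoff budgets of the next round. Only step (a) mentions bids or strategies. We rely on no result of \citet{MKT18}, although we do reuse their ascending auction. Section~\ref{sec:related} details what is borrowed.

Finally, in Section~\ref{sec:low} we use the same lemmas to find exactly how many coins are needed.

\section{Model}\label{sec:model}

The model is that of \citet{MKT18}, with money counted in coins. Player~1 is \emph{white} (she) and player~2 is \emph{black} (he).

\subsection{Bidding games}

A game $G$ is played on a finite acyclic directed graph, all of whose states are reachable from a root $s_0$. It is \emph{binary} if no state has more than two children. The \emph{height} of a state is the length of a longest path from it to a terminal, and $k$ denotes the height of $s_0$.

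Each terminal carries an \emph{outcome}, which is a pair of utilities $\out{u_1,u_2}$. Player $i$ ranks outcomes by $u_i$, and breaks ties in favor of the opponent's utility. This gives a strict linear order $\succ_i$ on outcomes.

\begin{definition}
An outcome \emph{dominates} another if both players strictly prefer it. An outcome is \emph{efficient at $s$} if it is reachable from $s$ and no outcome reachable from $s$ dominates it.
\end{definition}

Thus the players rank any two outcomes that are efficient at $s$ in opposite ways. By finiteness, every other outcome reachable from $s$ is dominated by an efficient one.

\paragraph{Playing the game}
There are $M$ coins in total, so the budget resolution is $\epsilon=1/M$. The \emph{budget} $x\in\{0,\dots,M\}$ is the number of coins white holds. At a non-terminal state, each player simultaneously submits an affordable integer bid and selects a child. The higher bid wins, and white wins ties. The winner pays the winning bid to the loser, and play moves to the winner's child. We write bid pairs as $(b_1,b_2)$.

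\subsection{Subgame perfect equilibria}

A \emph{profile} specifies both bids and both selections for every non-terminal state and every budget. It induces an \emph{outcome map} $\mu_s$ at each state $s$, where $\mu_s(x)$ is the outcome reached from $s$ with budget $x$.

The maps of the children of $s$ define a one-shot \emph{stage game} at $(s,x)$. If the winner bids $b$ and selects $c$, its outcome is $\mu_c(x-b)$ when the winner is white, and $\mu_c(x+b)$ when the winner is black. By the one-deviation principle, a profile is a \emph{pure subgame perfect equilibrium} (PSPE) exactly when it plays a Nash equilibrium of every stage game.

\section{Structure of the Bottom Equilibrium}\label{sec:bottom}

Bid pairs are ordered as follows. The pair with the smaller winning bid is lower. For equal winning bids, the pair with the larger losing bid is lower. If these are equal too, the pair in which black wins is lower. So the two lowest pairs with winning bid $b\ge1$ are $(b,b)$ and then $(b-1,b)$.

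This extends to a partial order on the bids of entire profiles, in which deeper states take priority. Write $\gamma=_s\gamma'$ if the two profiles have the same bids at $s$ and all its descendants, for all budgets. For non-terminal $s$, write $\gamma<_s\gamma'$ if $\gamma\le_c\gamma'$ for every child $c$, and one of the following holds:
\begin{itemize}[nosep]
\item $\gamma<_c\gamma'$ for some child $c$;
\item the bids of $\gamma$ at $s$ are weakly lower for every budget, and strictly lower for some budget.
\end{itemize}

\begin{definition}
A PSPE $\gamma$ is a \emph{Bottom Equilibrium} if $\gamma\le_{s_0}\gamma'$ for every PSPE $\gamma'$.
\end{definition}

In a PSPE the winner selects a child that is best for the winner at the resulting budget. Since preferences are strict, the bids at $s$ and its descendants therefore determine $\mu_s$. Hence all Bottom Equilibria have the same bids and the same outcome maps, and we speak of \emph{the} Bottom Equilibrium.

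Call an equilibrium of a stage game \emph{lowest} if no equilibrium of that game has a lower bid pair.

\begin{lemma}\label{lem:bottom}
A profile $\gamma$ that plays a lowest equilibrium of every stage game is the Bottom Equilibrium.
\end{lemma}
\begin{proof}
The profile $\gamma$ is a PSPE. Given any PSPE $\gamma'$, we show $\gamma\le_s\gamma'$ by induction on the height of $s$. This is trivial at terminals. If $\gamma<_c\gamma'$ for some child $c$, we are done. Otherwise $\gamma=_c\gamma'$ for all children. The two profiles then face the same stage games at $s$, and $\gamma$ has the lowest equilibrium bids in each.
\end{proof}

\section{Efficiency and Monotonicity in Binary Games}\label{sec:main}

\begin{definition}
An outcome map $f$ is \emph{monotone} if $f(x)\preceq_1 f(x')$ and $f(x)\succeq_2 f(x')$ whenever $x<x'$.
\end{definition}

The following is the main theorem of \citet{MKT18}. They state it for even $R\ge4$.

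\begin{theorem}\label{th:main}
Let $G$ be a binary game of height $k$, and let $M=R\cdot2^k$ for an integer $R\ge1$. Then the Bottom Equilibrium exists, and at every state $s$ it satisfies:
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item \emph{Near-tie.} Every bid pair has the form $(b,b)$ or $(b-1,b)$.
\item \emph{Intervals.} The map $\mu_s$ is constant on each set $\{jR,\dots,(j+1)R-1\}$, $0\le j<2^k$, where the budget $M$ is added to the last set.
\item \emph{Pareto-surjectivity.} Every outcome that is efficient at $s$ is a value of $\mu_s$.
\item \emph{Pareto-optimality.} Every value of $\mu_s$ is efficient at $s$.
\item \emph{Monotonicity.} The map $\mu_s$ is monotone.
\end{enumerate}
\end{theorem}

\subsection{Certificates}\label{sec:cert}

The proof is by induction on height, and this subsection contains the inductive step. Fix a non-terminal state $s$ and the outcome maps of its two children. If $s$ has only one child, take its map twice. We assume:
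\begin{quote}
(H)\quad Each of the two maps is monotone, attains every outcome that is efficient at its child, and attains each of its values at least twice.
\end{quote}
We write $f$ for either of the two maps and $g$ for the other.

To avoid boundary cases, extend both maps by two dummy outcomes. The value at $-1$ is worst for white and best for black, and the value at $M+1$ is best for white and worst for black. The maps remain monotone. A \emph{jump} of $f$ is an integer $p\in\{0,\dots,M+1\}$ with $f(p-1)\ne f(p)$. By monotonicity,
\begin{equation}\label{eq:jump}
\text{if $f(a)\prec_1 f(a')$ or $f(a)\succ_2 f(a')$, then $f$ has a jump $p$ with $a<p\le a'$.}
\end{equation}

\begin{definition}\label{def:cert}
Let $0\le y\le M$ and $-1\le z\le M$ be integers with $y+z$ even. The triple $(f,y,z)$ is a \emph{certificate} for the outcome $t=f(y)$ at the budget $x=(y+z)/2$ if:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
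\item $t\succeq_1 g(z)$ and $t\succeq_2 g(z+1)$;
\item if $y<z$ then $g(z)\succ_2 f(y+1)$, and if $y>z$ then $g(z+1)\succ_1 f(y-1)$.
\end{enumerate}
\end{definition}

Intuitively, the winner pays $|x-y|$ and obtains $f(y)$. Condition (i) says that $t$ fits into the list of values of $g$ between positions $z$ and $z+1$: white likes it at least as much as everything on the left, and black at least as much as everything on the right. Condition (ii) says that the loser would have contested a lower price.

\paragraph{Example}
Consider the root of the game $G_{\mathrm{two}}$ of \citet{MKT18}, with $M=8$. One child is a terminal, with $g\equiv\out{2,2}$. At the other child, $f$ equals $\out{1,9}$ on $\{0,1\}$, $\out{5,5}$ on $\{2,\dots,5\}$, and $\out{9,1}$ on $\{6,7,8\}$. At budget $6$, white would like to get $f(6)=\out{9,1}$ for free, but black would then pay a coin for $\out{2,2}$. So white pays a coin and gets $f(5)=\out{5,5}$. The certificate is $(f,5,7)$.

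\medskip
Our first lemma is the only one in this section that deals with strategic play.

\begin{lemma}\label{lem:auction}
For every budget $x$, the stage game at $(s,x)$ has an equilibrium. In a lowest equilibrium the bids have the form $(b,b)$ or $(b-1,b)$, and the outcome has a certificate at $x$.
\end{lemma}
\begin{proof}
Name the maps so that $f(x)\succeq_1 g(x)$. Let white select the child of $f$ and black the child of $g$, and run an ascending auction along the sequence
\[
\begin{array}{lccccc}
\text{bids:}&(0,0)&(0,1)&(1,1)&(1,2)&\cdots\\
\text{outcome:}&f(x)&g(x+1)&f(x-1)&g(x+2)&\cdots
\end{array}
\]
The current loser advances to the next pair if and only if he or she strictly prefers its outcome. Nobody advances to a dummy outcome, so the auction stops and all its bids are affordable. Every pair that is reached satisfies
\begin{align}
f(x-b)&\succeq_1 g(x+b) &&\text{if the pair is }(b,b),\label{eq:W}\\
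g(x+b)&\succ_2 f(x-b+1) &&\text{if the pair is }(b-1,b).\label{eq:K}
\end{align}

\emph{The final outcome has a certificate.}
If the final pair is $(b,b)$, take $(f,x-b,x+b)$. Condition (i) is \eqref{eq:W} together with black's refusal to advance. Condition (ii) is vacuous for $b=0$, and otherwise it is \eqref{eq:K} at the previous pair.

If the final pair is $(b-1,b)$, take $(g,x+b,x-b)$. Condition (i) is white's refusal to advance together with \eqref{eq:K}. Condition (ii) reads $f(x-b+1)\succ_1 g(x+b-1)$. This is \eqref{eq:W} at the previous pair, and it is strict because $g(x+b-1)\succeq_2 g(x+b)\succ_2 f(x-b+1)$.

\emph{The final pair is an equilibrium.}
At every pair that is reached, the winner is playing a best response. Indeed, by monotonicity a higher bid for the same child does not help. Losing gives the right-hand side of \eqref{eq:W} or \eqref{eq:K}, and by monotonicity winning with the other child is no better than that. At the final pair the loser is also playing a best response. The cheapest way to win with the loser's own child has just been declined, and by monotonicity neither a higher bid nor the winner's child helps.

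\emph{No equilibrium has a smaller winning bid.}
Otherwise the auction passed through a pair with the same winner and the same winning bid as that equilibrium. In both the winner selects a best child, so the outcomes agree. The bid that advanced the auction is then a profitable deviation.

It follows that a lowest equilibrium has the final bids, and hence the final outcome, with one possible exception: the final pair is $(b-1,b)$, and some equilibrium has bids $(b,b)$. We show that the outcome $t'$ of such an equilibrium is still the final outcome $t=g(x+b)$.

Let $t^-=f(x-b+1)$ be the outcome at the previous pair. At each of the last two pairs, white was best responding and could have obtained $t'$ by bidding $b$. Hence $t'\preceq_1 t$ and $t'\preceq_1 t^-$. Suppose that $t'\prec_1 t$. Since white does not gain by losing, black must be selecting the child of $f$, and $t'\succeq_1 f(x+b)\succeq_1 t^-$. So $t'=t^-$. By (H), $t$ equals $g(x+b-1)$ or $g(x+b+1)$. The former is impossible, since $g(x+b-1)\preceq_1 t^-\prec_1 t$ by \eqref{eq:W}. So black can obtain $t$ by bidding $b+1$, and $t\succ_2 t'$ by \eqref{eq:K}. This is a contradiction.
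\end{proof}

\begin{lemma}\label{lem:eff}
An outcome has a certificate at some budget if and only if it is efficient at $s$.
\end{lemma}
\begin{proof}
Let $(f,y,z)$ be a certificate for $t$. By monotonicity no value of $f$ dominates $t$, and by (i) and monotonicity no value of $g$ does. Every outcome that is efficient at $s$ is efficient at a child, so by (H) it is one of these values. Thus no efficient outcome dominates $t$, and $t$ is efficient.

Conversely, let $t$ be efficient at $s$, and name the maps so that $t$ is a value of $f$. Let $Z$ be the set of $z\in\{-1,\dots,M\}$ that satisfy (i). By monotonicity $Z$ is an interval. It contains the largest $z$ with $t\succeq_1 g(z)$, because $g(z+1)$ cannot dominate $t$.

For $y$ with $f(y)=t$, let $z=z(y)$ be the point of $Z$ nearest to $y$. Then (ii) holds:
\begin{itemize}[nosep]
\item If $y<z$, then $z-1\notin Z$ although $t\succeq_1 g(z-1)$. So $g(z)\succ_2 t\succeq_2 f(y+1)$.
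\item If $y>z$, then $z+1\notin Z$ although $t\succeq_2 g(z+2)$. So $g(z+1)\succ_1 t\succeq_1 f(y-1)$.
\end{itemize}
Hence $(f,y,z(y))$ is a certificate whenever $y+z(y)$ is even. By (H) there is a $y$ with $f(y)=f(y+1)=t$. If $y\in Z$ then $y+z(y)=2y$. Otherwise $z(y)=z(y+1)$, so one of $y$ and $y+1$ gives an even sum.
\end{proof}

The next lemma is the core of the proof. Note that it assumes nothing about the order of $x$ and $x'$.

\begin{lemma}\label{lem:sep}
Let $t$ and $t'$ have certificates at $x$ and $x'$, respectively, and suppose that $t\prec_1 t'$. Then there are jumps $p$ and $q$, each of one of the two maps, such that
\[
x<\floor{\frac{p+q}{2}}\le x'.
\]
\end{lemma}
\begin{proof}
Both outcomes are efficient by Lemma~\ref{lem:eff}, so $t\succ_2 t'$. Let $(f,y,z)$ be the certificate for $t$. It suffices to find jumps with $2x+2\le p+q\le 2x'+1$, and we obtain them from \eqref{eq:jump}.

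Suppose first that the certificate for $t'$ is $(g,y',z')$. By (i),
\[
f(y)\succ_2 t'\succeq_2 f(z'+1)\qquad\text{and}\qquad g(z)\preceq_1 t\prec_1 g(y').
\]
So there are jumps with $y<p\le z'+1$ and $z<q\le y'$. Adding these bounds gives the claim.

Now suppose that it is $(f,y',z')$. As $f(y)\prec_1 f(y')$, there is a jump with $y<p\le y'$. If $x<p\le x'$, take $q=p$. Otherwise $y<p\le x$ or $x'<p\le y'$, which means $y<z$ or $y'>z'$. By (ii), monotonicity and (i), we get respectively
\[
g(z)\succ_2 f(y+1)\succeq_2 t'\succeq_2 g(z'+1)
\qquad\text{or}\qquad
g(z'+1)\succ_1 f(y'-1)\succeq_1 t\succeq_1 g(z).
\]
Either way there is a jump with $z<q\le z'+1$, and we again add the bounds.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We build a profile from the terminals up, playing a lowest equilibrium of every stage game. By Lemma~\ref{lem:bottom}, the result is the Bottom Equilibrium. At each state $s$, of height $h$, we prove (A), (C), (D), (E) and the following strengthening of (B):
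\begin{quote}
(B$'$)\quad Every jump of $\mu_s$ other than $M+1$ is a multiple of $d=R\cdot 2^{k-h}$ and is smaller than $M$.
\end{quote}
All of this is trivial at a terminal, so let $h\ge1$. By induction, the jumps of the children's maps other than $M+1$ are multiples of $2d$ smaller than $M$. Since $2d$ divides $M$, these maps attain each of their values at least $2d\ge2$ times. Thus (H) holds. By Lemma~\ref{lem:auction} the construction can continue at $s$, and $\mu_s(x)$ has a certificate at $x$ for every $x$.

\emph{(A) Near-tie.} This is part of Lemma~\ref{lem:auction}.

\emph{(D) Pareto-optimality.} Certified outcomes are efficient, by Lemma~\ref{lem:eff}.

\emph{(E) Monotonicity.} By Lemma~\ref{lem:sep}, $\mu_s(x)\prec_1\mu_s(x')$ implies $x<x'$. This is monotonicity for white, and black ranks efficient outcomes in the opposite order.

\emph{(C) Pareto-surjectivity.} By Lemma~\ref{lem:eff}, an efficient outcome $t$ has a certificate at some budget $x$. If $t\ne\mu_s(x)$, Lemma~\ref{lem:sep} would give $x<x$.

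\emph{(B$'$) Intervals.} Let $j\in\{1,\dots,M\}$ be a jump of $\mu_s$. Lemma~\ref{lem:sep}, applied at the budgets $j-1$ and $j$, gives $j=\floor{(p+q)/2}$ for jumps $p\le q$ of the children's maps. Since $j\le M$, we have $p\ne M+1$, so $p$ is a multiple of $2d$ smaller than $M$. If $q=M+1$, replace it by $M$, which does not change the floor. Now $j$ is the average of two multiples $p<M$ and $q\le M$ of $2d$, as required.
\end{proof}

\subsection{Low budget resolution}\label{sec:low}

\citet{MKT18} give games of height $k$ in which Pareto-optimality fails whenever $1<M<2^{k-1}$, so exponentially many coins are necessary. Our lemmas use the number of coins only through the words ``at least twice'' in (H). This lets us drop the divisibility requirement and find the exact threshold for properties (C)--(E) to hold together.

\begin{proposition}\label{prop:low}
Let $G$ be a binary game of height $k$, and let $M\ge2^k-1$. Then the Bottom Equilibrium exists and satisfies \textup{(A)}, \textup{(C)}, \textup{(D)} and \textup{(E)}. Moreover, every outcome that is efficient at $s_0$ is reached from at least $m=\floor{(M+1)/2^k}$ initial budgets. If $M<2^k-1$, there is a binary game of height $k$ in which no profile satisfies \textup{(C)}.
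\end{proposition}
\begin{proof}
Repeat the induction, replacing (B$'$) by the claim that $\mu_s$ attains each outcome efficient at $s$ at least $n=m\cdot2^{k-h}$ times. This holds at terminals. For $h\ge1$, the children's maps attain each of their values at least $2n\ge2$ times. So (H) holds, and (A), (C), (D) and (E) follow as before.

Let $t$ be efficient at $s$. In the proof of Lemma~\ref{lem:eff}, the interval $f^{-1}(t)$ contains $n$ disjoint pairs $\{y,y+1\}$, and each pair yields a certificate for $t$. Their budgets are distinct, since $y+z(y)$ is strictly increasing in $y$. By Lemma~\ref{lem:sep}, $\mu_s$ equals $t$ at all of them.

For the last claim, take a complete binary tree with the outcomes $\out{j,-j}$, $1\le j\le2^k$. All $2^k$ outcomes are efficient, but there are only $M+1<2^k$ initial budgets.
\end{proof}

\section{Discussion and Related Work}

Once each round is summarized by a certificate, monotonicity, surjectivity and the interval property all become instances of Lemma~\ref{lem:sep}. We applied it to two arbitrary budgets, to a single budget, and to two adjacent budgets, respectively.

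\subsection{Related Work}\label{sec:related}

\paragraph{General-sum bidding games}
The model, the Bottom Equilibrium and Theorem~\ref{th:main} are due to \citet{MKT18}, and we know of no proof other than theirs. We borrow their induction on height and their ascending auction. The two directions of Lemma~\ref{lem:eff} descend from their arguments for optimality, which invokes surjectivity in the other child, and for surjectivity, which places the budget at a midpoint. Their polynomial-time algorithm also uses averages of the children's cutoffs as candidate cutoffs. What is new here is the certificate, the comparison in Lemma~\ref{lem:sep} that replaces the separate analyses of intervals and monotonicity, and Proposition~\ref{prop:low}.

\paragraph{Richman games}
The averaging of thresholds goes back to \citet{LLPU96,LLPSU99}. Rounded averages for integer bids were introduced by \citet{DP10}, and extended to parity objectives by \citet{AS22}. Lemma~\ref{lem:sep} can be seen as a general-sum counterpart of these rules. In a zero-sum game, condition (i) is the folklore test for an element of given rank in the union of two sorted lists. Zero-sum scoring games with integer bids were studied by \citet{LPR20}.

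\paragraph{More than two players}
\citet{AM26} and \citet{BGH26} study multi-player bidding games, with discrete and continuous bids respectively. Their results concern determinacy, Nash equilibria for win-or-lose objectives, and computation, and do not include Theorem~\ref{th:main}.

\subsection{Variations and Future Work}

A certificate compares the chosen outcome with just one other child. This is where we need the game to be binary, and \citet{MKT18} show that a single state with three children can destroy both efficiency and monotonicity. They also ask whether their theorem survives when the winner pays a bank rather than the opponent. The relation $y+z=2x$ reflects the payment rule, while conditions (i) and (ii) compare only positions in two monotone lists. It would be interesting to know whether a modified certificate can answer their question.

\end{document}
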